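# The Navier–Stokes–Fourier limit of the Boltzmann–Fermi–Dirac equation for rough, large-amplitude, ill-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong incompressible limit of the Boltzmann–Fermi–Dirac equation in $\mathbb R^3$, on the whole life span of the fluid solution, for kinetic data that need not be continuous in $x$. The data may be ill-prepared and may differ from equilibrium by $O(1)$ in $L^\infty$. The fluid datum may be any element of the critical space $\dot B^{-1/4}_{4,8}\supset L^3\supset\dot H^{1/2}$. Under scale-invariant size conditions we give a necessary and sufficient criterion for convergence. We also extend the $H^{1/2}$ theorem of Jiang, Wang and Zhou to the scale-invariant exponents and to ill-prepared data.

## 1. Setting and results

### 1.1 The equation

For $x,v\in\mathbb R^3$ consider $\partial_tF+\varepsilon^{-1}v\cdot\nabla_xF=\varepsilon^{-2}\mathcal C(F)$, where
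$$\mathcal C(F)=\iint B\,\big[F'F'_*(1-F)(1-F_*)-FF_*(1-F')(1-F'_*)\big]\,d\sigma\,dv_* .$$
We use the $\sigma$-representation and the kernels $B=|v-v_*|^\gamma b(\theta)$ of [1]. With $a=(1-\gamma)/2$, either $\gamma=1$ and $b=1$, or
$$0<\gamma<1,\qquad b=\mathbf 1_{\theta\le\pi/2}\big(\sin^{-a}\tfrac\theta2-\cos^{-a}\tfrac\theta2\big)^2 .$$
Put $\mu=(1+e^{|v|^2/2-1})^{-1}$, $m=\mu(1-\mu)$ and $F=\mu+\varepsilon\sqrt m f$. Then
$$\partial_tf+\varepsilon^{-1}v\cdot\nabla_xf=\varepsilon^{-2}Lf+\varepsilon^{-1}N_\varepsilon(f),\qquad f(0)=f^\varepsilon_{\rm in},\tag{1}$$
where $N_\varepsilon(f)=Q(f,f)+\varepsilon\mathcal T(f,f,f)$, with $Q$ and $\mathcal T$ symmetric and multilinear.

We write $\|\cdot\|$ for the norm, or operator norm, of $L^2_v$. We use the following known facts [1, Lemma 2.1]. The operator $L=K-\nu$ is self-adjoint and $O(3)$-invariant, and $0<\nu_0\le\nu\simeq\langle v\rangle^\gamma$. Its kernel is $\mathrm{span}\{1,v,|v|^2\}\sqrt m$. If $P$ is the orthogonal projector on $\ker L$ and $P^\perp=1-P$, then
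$$-\langle Lf,f\rangle\ge c\|P^\perp f\|_\nu^2,\qquad \|f\|_\nu=\|f\|_{L^2_\nu}:=\|\nu^{1/2}f\| .$$
The conservation laws give $PN_\varepsilon(f)=0$.

Set $L^2_j=\langle v\rangle^{-j}L^2_v$ and, for a time interval $I$,
$$[f]_q=\|f\|_{L^2_vL^q_x},\qquad \mathcal S(I)=L^8(I;L^4_xL^2_v),\qquad \mathcal A(I)=L^2_v\big(L^\infty(I\times\mathbb R^3_x)\big).$$
A *solution* of (1) is a function with $[f(t)]_\infty$ locally bounded in $t$ that satisfies (1) along almost every characteristic.

**Fluid modes.** Let $\psi=|v|^2/2-K_A$, with $K_A$ fixed by $\int|v|^2\psi m\,dv=0$. Put $V=v\cdot\xi$ and $\mathsf A=PVP$. Then
$$\mathsf A(\psi\sqrt m)=0,\qquad \mathsf A(u\cdot v\sqrt m)=\tfrac13(u\cdot\xi)|v|^2\sqrt m,\qquad \mathsf A(|v|^2\sqrt m)=2K_A\,\xi\cdot v\sqrt m .$$
So on $\ker L$ the eigenvalues of $\mathsf A$ are $\lambda_0=0$ and $\lambda_\pm=\pm c_s|\xi|$, where $c_s^2=2K_A/3$. Let $\Pi_0,\Pi_\pm$ be the eigenprojectors, viewed as Fourier multipliers, and let $\Pi_{\rm ac}=\Pi_++\Pi_-$.

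The range of $\Pi_0$ consists of the functions $g=(u\cdot v+\vartheta\psi)\sqrt m$ with $\operatorname{div}u=0$. Such a $g$ is a *fluid solution* if, in Duhamel form and with $\mathbb P$ the Leray projector,
$$\partial_tu+\mathbb P\operatorname{div}(u\otimes u)=\kappa_1\Delta u,\qquad \partial_t\vartheta+\operatorname{div}(u\vartheta)=\kappa_2\Delta\vartheta .\tag{2}$$
The transport coefficients $\kappa_1,\kappa_2,\kappa_3>0$ are defined in §3. Let $W^0(t)$ be the linear flow of (2), and put
$$W^\varepsilon(t)=W^0(t)\Pi_0+\sum_\pm e^{\mp ic_st|D|/\varepsilon+\kappa_3t\Delta}\,\Pi_\pm .$$
Recall that $\|W^0g_{\rm in}\|_{\mathcal S(0,\infty)}\simeq\|g_{\rm in}\|_{\dot B^{-1/4}_{4,8}}$. A datum in this space generates a unique maximal fluid solution belonging to $\mathcal S(0,T)$ for all $T<T^*$ [15, 16].

### 1.2 Earlier results

Jiang, Xiong and Zhou [3] proved the limit for small smooth data. The best low-regularity result is that of Jiang, Wang and Zhou [1]. They prove convergence in $H^{1/2}_xL^2_v$ when $g_{\rm in}=\Pi_0g_{\rm in}\in H^{1/2}$ and
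$$Pf^\varepsilon_{\rm in}=\chi_0(\varepsilon^\alpha|D|)g_{\rm in},\qquad \|P^\perp f^\varepsilon_{\rm in}\|_{H^{1/2}_xL^2_v}+\varepsilon^\beta\|P^\perp f^\varepsilon_{\rm in}\|_{H^\ell_xL^2_v}\to0 .\tag{3}$$
Here $\chi_0$ is a cutoff with $\chi_0(0)=1$, and $0<\alpha<\frac14$, $\beta<\frac12$, $\frac32<\ell\le2$. They follow Carrapatoso, Gallagher and Tristani [2], who obtain the same exponents for the classical Boltzmann and Landau equations on the torus, and who leave ill-prepared data open.

For quadratic collision operators, large ill-prepared data in $H^\ell_x$, $\ell>3/2$, are treated in [4, 5]. A 2026 work of Gervais, which I know through the account in [6], treats non-bilinear operators and their initial layers. I therefore claim no novelty for initial layers of smooth data.

For weak solutions, the classical Navier–Stokes limit is due to Golse and Saint-Raymond [7]. For fermions, Sampaio [8] has obtained the acoustic and Stokes limits. Large-amplitude solutions at fixed Knudsen number are constructed in [10, 11].

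### 1.3 New results

We consider data satisfying the non-concentration condition

**(H)** $\ \varepsilon^{1-3/p}[f^\varepsilon_{\rm in}]_p\to0$ for some $p\in[2,4)$,

and **one** of the following two conditions:

**(P)** $\ 0\le F^\varepsilon_{\rm in}\le1$ and $\sup_\varepsilon\varepsilon[\langle v\rangle f^\varepsilon_{\rm in}]_\infty<\infty$;

**(S)** $\ \varepsilon[f^\varepsilon_{\rm in}]_\infty\to0$, with no sign condition.

Condition (P) is the Pauli principle together with a bound on velocity tails. It involves no smallness, and it holds whenever $0\le F^\varepsilon_{\rm in}\le\min(1,Ce^{-c|v|^2})$ with $c>1/4$.

**Theorem 1.** *Assume (H), and (P) or (S). Let $0<T\le\infty$, and let $g\in\mathcal S(0,T)$ be a fluid solution with datum $g_{\rm in}\in\dot B^{-1/4}_{4,8}$. The following are equivalent.*

(i) *$W^\varepsilon f^\varepsilon_{\rm in}\to W^0g_{\rm in}$ in $\mathcal S(0,T)$.*

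(ii) *For small $\varepsilon$, (1) has a solution $f^\varepsilon$ on $[0,T)$, the quantity $\varepsilon\|f^\varepsilon\|_{\mathcal A(0,T)}$ stays bounded, and $f^\varepsilon\to g$ in $\mathcal S(0,T)$.*

*In that case the solution is unique, and under (P) it satisfies $0\le F^\varepsilon\le1$. Condition (i) holds whenever $\Pi_0f^\varepsilon_{\rm in}\to g_{\rm in}$ in $\dot B^{-1/4}_{4,8}$ and $\Pi_{\rm ac}f^\varepsilon_{\rm in}$ converges in $\dot H^{1/2}$.*

**Corollary 2.** *Assume (P) or (S). Suppose that $f^\varepsilon_{\rm in}\to f_{\rm in}$ in $\dot H^{1/2}_xL^2_v$. More generally, suppose that $[f^\varepsilon_{\rm in}-f_{\rm in}]_3\to0$ with $[f_{\rm in}]_3<\infty$, and that $\Pi_{\rm ac}f^\varepsilon_{\rm in}$ converges in $\dot H^{1/2}$. Then (ii) holds for every $T<T^*$, with $g_{\rm in}=\Pi_0f_{\rm in}$.*

Thus, for Pauli-admissible data with bounded tails, convergence in $\dot H^{1/2}$ alone suffices.

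Every $f_{\rm in}\in\dot H^{1/2}_xL^2_v$ is the limit of such data. Indeed, truncating it at the levels $\pm\sqrt m/\varepsilon$ gives (P), and the truncations converge by dominated convergence in the Gagliardo seminorm. By density and a diagonal argument, every fluid datum in $\dot B^{-1/4}_{4,8}$ is reached in Theorem 1 by data satisfying (P).

The next theorem gives convergence in the norms of [1]. As there, $\widetilde L^\infty$ means that the supremum in time is taken before integrating in $\xi$.

**Theorem 3.** *Let $\ell>3/2$. Assume that*
$$f^\varepsilon_{\rm in}\to f_{\rm in}\ \text{ in }H^{1/2}_xL^2_v,\qquad \varepsilon^{\ell-1/2}\|f^\varepsilon_{\rm in}\|_{H^\ell_xL^2_v}\to0 .$$
*Let $g\in\mathcal S(0,T)$, $T\le\infty$, be the fluid solution with datum $\Pi_0f_{\rm in}$. For small $\varepsilon$, (1) has a unique solution $f^\varepsilon\in\widetilde L^\infty_TH^\ell_xL^2_v$, with $\nabla_xf^\varepsilon\in L^2_TH^{\ell-1}_xL^2_\nu$ and $P^\perp f^\varepsilon\in L^2_TH^\ell_xL^2_\nu$. The remainder*
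$$r^\varepsilon=f^\varepsilon-g-W^\varepsilon\Pi_{\rm ac}f^\varepsilon_{\rm in}-e^{tL/\varepsilon^2}P^\perp f^\varepsilon_{\rm in}$$
*satisfies*
$$\|r^\varepsilon\|_{\widetilde L^\infty_TH^{1/2}_xL^2_v}+\|\nabla_xr^\varepsilon\|_{L^2_TH^{1/2}_xL^2_\nu}+\|P^\perp f^\varepsilon\|_{L^2_TH^{3/2}_xL^2_\nu}\to0 .$$

For the data (3), the acoustic term vanishes and the kinetic layer tends to zero in these norms. So Theorem 3 contains the main theorem of [1], and extends it to the scale-invariant range
$$0<\alpha\le1,\qquad \beta\le\ell-\tfrac12,\qquad \ell>\tfrac32 .$$

**Method and credit.** The nonlinear problem closes in $\mathcal S\cap\mathcal A$, with no derivatives. A product of two elements of $\mathcal S$ lies in $L^4_tL^2_x$, where acoustic waves cause no loss. Conversely, $L^4_tL^2_x\cap L^\infty_{t,x}\subset L^8_tL^4_x$ controls the high frequencies.

We borrow several ideas: perturbation around the fluid solution [2, 4], Guo's double Duhamel argument [9] and its large-amplitude version [10], Kawashima's compensator [13], and semigroup splitting [18]. Lemma 7 is a form of the Ellis–Pinsky expansion [12]. Measuring incompressible modes in $L^p$ and acoustic modes in $L^2$ parallels Danchin and He [14].

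The change $h(t,x,v)=\varepsilon f(\varepsilon^2t,\varepsilon x,v)$ reduces (1) to the case $\varepsilon=1$. It preserves the $\mathcal S$ norm, and $[h]_q=\varepsilon^{1-3/q}[f]_q$. **In §§2–5 we take $\varepsilon=1$.**

## 2. The collision operator

Put $G^+=\iint BF'F'_*(1-F_*)$ and $G^-=\iint BF_*(1-F')(1-F'_*)$. For $F=\mu+\sqrt m h$ the equation reads
$$(\partial_t+v\cdot\nabla_x+\Lambda(h))h=\mathcal K(h),\qquad \Lambda=G^++G^-,\quad \mathcal K=\frac{(1-\mu)G^+-\mu G^-}{\sqrt m}.\tag{4}$$
Here $\Lambda(0)=\nu$, $\mathcal K(0)=0$, and $K$ is the linear part of $\mathcal K$. We call $h$ *admissible* if $0\le F\le1$. In that case $\Lambda(h)\ge0$ and $|h|\le m^{-1/2}$.

Let $\omega=e^{-|v|^2/8}$ and
$$\Gamma(f,g,k)=\iint B\,\omega_*\,f'g'_*k_*\,d\sigma\,dv_* .$$
We have $\mu\simeq m\simeq\omega^4$ and $\omega\omega_*=\omega'\omega'_*$. Hence each monomial of $\mathcal K$ is an integral operator dominated by $C\Gamma$, evaluated at the moduli of its arguments, with $\omega$ in the unused slots. Since $\Gamma$ is positive, Lebesgue norms in $(t,x)$ can be moved inside it.

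For fixed $v$ and $y\in\{v_*,v',v'_*\}$ we have $|y-v|=j_y|v_*-v|$, with $j_y=1,\ \sin\frac\theta2,\ \cos\frac\theta2$ respectively. By rotation invariance,
$$\iint\beta(\theta)\phi(y)\,d\sigma\,dv_*=\int_{\mathbb S^2}\beta\,j_y^{-3}\,d\sigma\int_{\mathbb R^3}\phi .\tag{5}$$

Write $\Gamma=\Gamma_R+\Gamma^R$, where $\Gamma_R$ is the integral over $\Omega_R=\{|v|^2+|v_*|^2\le R^2,\ \sin\theta\ge1/R\}$.

**Lemma 4.**

(a) *$\Gamma:(L^2_j)^3\to L^2_j$ is bounded for $j\ge0$. It is bounded into $L^2_{-1}$ when one argument is in $L^2_{-1}$ and the other two are in $L^2$.*

(b) *As $R\to\infty$, the norm of $\Gamma^R:(L^2_1)^3\to L^2_1$ tends to $0$. So does the norm on $L^2_j$, $j\ge0$, of the linear operators obtained by setting two arguments of $\Gamma^R$ equal to $\omega$.*

(c) *$|\Gamma_R|$ is at most $C_R\mathbf 1_{|v|\le R}$ times the $L^1(B_R)$ norm of any one argument, times the $L^\infty(B_R)$ norms of the other two.*

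*Proof.* The integral of $\omega$ over a sphere is bounded uniformly in the centre and radius. So $\int\omega'_*\,d\sigma\lesssim|v-v_*|^{-2}$. Since $b\in L^{1/(1-\gamma)}(\mathbb S^2)$, Hölder's inequality gives $|v-v_*|^{2\gamma}\int b\,\omega'_*\,d\sigma\lesssim1$. By Cauchy–Schwarz and the pre-post collisional change of variables,
$$\Big\|\iint B\beta(\theta)\omega_*^{1/2}f'g'_*k_*\Big\|^2\le\|k\|^2\int b\beta^2d\sigma\iiint|v-v_*|^{2\gamma}b\,\omega'_*f^2g_*^2\lesssim\|f\|^2\|g\|^2\|k\|^2\int b\beta^2d\sigma .$$
Now (a) follows from $\langle v\rangle\le\langle v'\rangle\langle v'_*\rangle$ and $\langle y\rangle\le\langle v\rangle\langle v_*\rangle$.

In each case of (b), absorbing the weights leaves a spare factor
$$\varrho=C\omega_*^{1/2}/\min(\langle v'\rangle,\langle v'_*\rangle).$$
If $\sin\theta\ge\delta$, then $|v'-v_*|$ and $|v'_*-v_*|$ are at least $\delta|v-v_*|/2$. Thus, for large $R$, we have $\varrho\le\beta:=\delta+C\mathbf 1_{\sin\theta<\delta}$ outside $\Omega_R$. Since $\int b\beta^2d\sigma\to0$ as $\delta\to0$, (b) follows.

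Part (c) follows from (5). ∎

By (c), the part of $K$ coming from $\Omega_R$ has a bounded, compactly supported kernel. Approximating this kernel in Hilbert–Schmidt norm, we get for every $\eta>0$ and $j\ge0$ a splitting
$$K=K_1+K_2,\qquad K_1=\sum_{i\le n}\phi_i\langle\cdot,e_i\rangle,\quad \phi_i,e_i\in C_c(\mathbb R^3),\tag{6}$$
where $K_2$ is dominated by a positive integral operator of norm at most $\eta$ on $L^2_j$.

The next estimate uses a cancellation, which matters when $\gamma\le1/2$.

**Lemma 5.** *We have $\Lambda(h)=\nu+\Lambda_1(h)+\Lambda_2(h,h)$, with $\Lambda_1$ linear, $\Lambda_2$ bilinear, and*
$$|\Lambda_1(f)|\lesssim\nu\|\omega f\|,\qquad|\Lambda_2(f,g)|\lesssim\nu\|\omega f\|\,\|\omega g\| .$$

*Proof.* The cubic terms of $G^\pm$ cancel, so $\Lambda=\iint BF_*+\lambda(F,F)$ with
$$\lambda(\Phi,\Psi)=\iint B\,[\Phi'(\Psi'_*-\Psi_*)-\Phi_*\Psi'_*].$$
It suffices to prove $|\lambda|\lesssim\langle v\rangle^\gamma\|\Phi\|_{L^2_2}\|\Psi\|_{L^2_2}$.

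For distinct $y,z\in\{v_*,v',v'_*\}$ we have $|v-v_*|^\gamma\lesssim\langle v\rangle^\gamma\langle y\rangle\langle z\rangle$. By (5) and Cauchy–Schwarz, a term $\Phi(y)\Psi(z)$ with angular factor $\beta$ obeys the required bound if $\int|\beta|(j_yj_z)^{-3/2}d\sigma<\infty$. Now
$$b=\sin^{\gamma-1}\tfrac\theta2+O(\sin^{-a}\theta)\ \text{ on }(0,\pi),\qquad a<\tfrac12 .$$
This handles every term except $\Phi'(\Psi'_*-\Psi_*)$ with angular factor $\sin^{\gamma-1}\frac\theta2$.

In Carleman's variables, $v'=v+rn$ and $v'_*\in v+n^\perp$, the remaining term equals
$$4\int_{\mathbb S^2}\int_0^\infty r^\gamma\,\Phi(v+rn)\,\big[\mathcal R\Psi(n,v\cdot n)-\mathcal R\Psi(n,v\cdot n+r)\big]\,dr\,dn,$$
where $\mathcal R$ is the Radon transform. The bracket is at most $r^{1/2}q(n)$, where $q(n)=\|\partial_s\mathcal R\Psi(n,s)\|_{L^2_s}$. The Fourier slice theorem gives $\|q\|_{L^2(\mathbb S^2)}=C\|\Psi\|$. By Cauchy–Schwarz the term is bounded by
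$$C\|\Phi\|_{L^2_2}\|\Psi\|\Big(\int_0^\infty r^{2\gamma-1}\langle r-|v|\rangle^{-4}dr\Big)^{1/2}\lesssim\langle v\rangle^\gamma\|\Phi\|_{L^2_2}\|\Psi\| .\qquad∎$$

Since $N_1(h)=\mathcal K(h)-Kh-(\Lambda(h)-\nu)h$, Lemmas 4 and 5 give, for $\mathcal N\in\{Q,\mathcal T\}$ with arguments $f_i$,
$$\|\nu^{-1}\mathcal N\|\lesssim\prod_i\|f_i\|,\qquad\|\nu^{-1}\mathcal N\|_{\mathcal A}\lesssim\prod_i\|f_i\|_{\mathcal A},\tag{7}$$
$$\|\nu^{-1/2}\mathcal N\|\lesssim\sum_i\|f_i\|_\nu\prod_{l\ne i}\|f_l\| .\tag{8}$$

## 3. The linear equation in Fourier variables

Let $U$, $U_0$, $U_2$ be the semigroups generated by $-v\cdot\nabla_x$ plus $L$, $-\nu$, $K_2-\nu$ respectively, with $\eta=\nu_0/2$ in (6). We write $*$ for Duhamel convolution in time.

The symbol $\hat U_2$ decays like $e^{-\nu_0t/2}$ on $L^2_j$, and $\hat U=\hat U_2+\hat U_2*K_1\hat U$. Hence $\hat U(t,\xi)$ is uniformly bounded on each $L^2_j$, $j\ge0$. Taking $\xi=0$ shows that $e^{tL}P^\perp$ decays exponentially on $L^2_j$, so $L^{-1}P^\perp$ is bounded there. Iterating $\partial_{\xi_l}\hat U=-i\hat U*v_l\hat U$ gives
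$$\|\nabla_\xi^n\hat U(t,\xi)\|_{L^2_n\to L^2}\lesssim_n t^n .\tag{9}$$

For an operator $\mathsf C$ on $\ker L$ put
$$\bar{\mathsf C}=\sum_j\Pi_j\mathsf C\Pi_j,\qquad \mathsf C^\flat=\sum_{j\ne l}\frac{\Pi_j\mathsf C\Pi_l}{i(\lambda_j-\lambda_l)},\qquad\text{so that}\quad \mathsf C=\bar{\mathsf C}+i[\mathsf A,\mathsf C^\flat].$$
Define $\mathsf J=PVL^{-1}P^\perp$ and $\mathsf M=-\mathsf JVP$. For $\xi\ne0$, multiplication by $V$ has no eigenvector in $L^2_v$. Thus $P^\perp Ve\neq0$ for every eigenvector $e$ of $\mathsf A$ in $\ker L$, and so $\bar{\mathsf M}>0$.

By $O(3)$-invariance, $\bar{\mathsf M}$ equals $\kappa_1|\xi|^2$, $\kappa_2|\xi|^2$, $\kappa_3|\xi|^2$ on the solenoidal, thermal and acoustic modes respectively. This defines the $\kappa_i$. With $W=W^1$ we get $\hat W=e^{-t(i\mathsf A+\bar{\mathsf M})}P$. The matrix $\bar{\mathsf M}$ is polynomial in $\xi$, so $\|\nabla^n_\xi\hat W\|\lesssim\langle t\rangle^n$ on bounded sets of $\xi$.

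**Lemma 6.** *Let $\varpi=|\xi|^2/(1+|\xi|^2)$. Then $\|\hat U(t,\xi)\|\lesssim e^{-c\varpi t}$. If $\partial_tf=(L-iV)f+N$ and $PN=0$, then*
$$\sup_t\|f\|^2+\int\big(\|P^\perp f\|^2_\nu+\varpi\|f\|_\nu^2\big)dt\lesssim\|f(0)\|^2+\int\|\nu^{-1/2}N\|^2dt .$$

*Proof.* At the unit vector $\xi/|\xi|$, define $\mathsf C=PVP^\perp VP$ and the self-adjoint finite-rank operator
$$H=i(P^\perp VP-PVP^\perp)+2\mathsf C^\flat .$$
There $P\,i[H,V]P=2\bar{\mathsf C}>0$. Therefore
$$\tfrac d{dt}\langle Hf,f\rangle\le-c|\xi|\|Pf\|^2+C\big((1+|\xi|)\|P^\perp f\|+\|\nu^{-1/2}N\|\big)\|f\| .$$
Also $\frac d{dt}\|f\|^2\le-c\|P^\perp f\|_\nu^2+C\|\nu^{-1/2}N\|^2$. For small $\delta$, the functional $\mathcal E=\|f\|^2+\frac{\delta|\xi|}{1+|\xi|^2}\langle Hf,f\rangle$ is equivalent to $\|f\|^2$, and Young's inequality gives
$$\mathcal E'+c\big(\|P^\perp f\|_\nu^2+\varpi\|f\|_\nu^2\big)\le C\|\nu^{-1/2}N\|^2.\qquad∎$$

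**Lemma 7.** *For $\xi$ in a bounded set,*
$$\|\hat UP-\hat W\|\lesssim|\xi|e^{-ct|\xi|^2},\qquad\|\hat UP^\perp-i\hat W\mathsf J\|\lesssim|\xi|^2e^{-ct|\xi|^2}+e^{-ct}.$$

*Proof.* Let $f=\hat Uf_0$ with $\|f_0\|=1$. The energy estimate for $P^\perp f$ gives
$$\tfrac d{dt}\|P^\perp f\|\le-c\|P^\perp f\|+C|\xi|\|f\|.$$
Hence $\|P^\perp\hat U\|\lesssim|\xi|e^{-ct|\xi|^2}+e^{-ct}$. The same bound holds for $\hat UP^\perp$, because $\hat U(t,\xi)^*=\hat U(t,-\xi)$. Using the differential inequality again, we obtain:

- if $f_0=Pf_0$, then $\|f\|\lesssim e^{-ct|\xi|^2}$ and $\|P^\perp f\|\lesssim|\xi|e^{-ct|\xi|^2}$;
- if $Pf_0=0$, then $\|f\|\lesssim|\xi|e^{-ct|\xi|^2}+e^{-ct}$ and $\|P^\perp f\|\lesssim|\xi|^2e^{-ct|\xi|^2}+e^{-ct}$.

Since $\mathsf JL=PVP^\perp$, the vector $y=Pf+i\mathsf Jf$ satisfies
$$\partial_ty+(i\mathsf A+\mathsf M)y=(\mathsf JV-\mathsf A\mathsf J+i\mathsf M\mathsf J)P^\perp f .$$
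We have $\mathsf M^\flat=O(|\xi|)$. So $z=(1+\mathsf M^\flat)y$ satisfies
$$\partial_tz+(i\mathsf A+\bar{\mathsf M})z=O\big(|\xi|^3\|f\|+|\xi|^2\|P^\perp f\|\big),\qquad \|f-z\|\lesssim|\xi|\|f\|+\|P^\perp f\| .$$
In the first case $z(0)=f_0+O(|\xi|)$. In the second, $z(0)=i\mathsf Jf_0+O(|\xi|^2)$. Duhamel's formula for $z$ gives both estimates, after decreasing $c$. ∎

## 4. Linear estimates without derivatives

Consider
$$(\partial_t+v\cdot\nabla_x-L)h=N,\qquad h(0)=h_0,\qquad PN=0 .\tag{10}$$
We solve it by iterating $h=U_0h_0+U_0*(N+Kh)$. On bounded time intervals the iteration converges in each of the spaces used below.

**Proposition 8.** *The following estimates hold uniformly in the length of the time interval.*

(a) $\|h\|_{\mathcal A}\lesssim[h_0]_\infty+\|\nu^{-1}N\|_{\mathcal A}+\sup_{|I|\le1}\|h\|_{\mathcal S(I)}$.

(b) *If $h_0=0$, then $\|h\|_{\mathcal S}\lesssim n_2+(n_2n_\infty)^{1/2}$, where $n_2=\|\nu^{-1}N\|_{L^4_tL^2_{x,v}}$ and $n_\infty=\|\nu^{-1}N\|_{\mathcal A}$.*

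(c) *For $2\le p<4$, $\ \|Uh_0-Wh_0\|_{\mathcal S}\lesssim[h_0]_p+[h_0]_4$.*

*Proof.* **Step 1: smooth averages control the solution.** Let $(Z,q)$ be $(L^\infty_{t,x},\infty)$ or $(L^8_tL^4_x,4)$, and put $\mathfrak d=[h_0]_q+\|\nu^{-1}N\|_{L^2_vZ}$. We work on a bounded time interval, so that the norms to be absorbed are finite.

For each $v$, the operator $U_0*$ has norm at most $1/\nu(v)$ on $Z$. So (6), with $j=0$ and $\eta=\nu_0/2$, gives
$$\|h\|_{L^2_vZ}\lesssim\mathfrak d+\sum_i\|\langle h,e_i\rangle\|_Z .$$
Insert Duhamel's formula in $\langle h,e_i\rangle$, using a second splitting (6) with parameters $\tilde\eta,\tilde\phi_l,\tilde e_l$. This yields
$$\Big\|\langle h,e_i\rangle-\sum_l\zeta_{il}*_{t,x}\langle h,\tilde e_l\rangle\Big\|_Z\lesssim\mathfrak d+\tilde\eta\|h\|_{L^2_vZ},\qquad \zeta_{il}(t,x)=t^{-3}\big(e^{-t\nu}e_i\tilde\phi_l\big)(x/t),$$
with a constant independent of $\tilde\eta$. Fix $\tilde\eta$ small. Each $\zeta_{il}$ belongs to $L^1((0,\infty)\times\mathbb R^3)$. Approximate it in $L^1$ by a kernel $\zeta^\circ_{il}$ whose Fourier transform in $x$ lies in $C_c^\infty((0,\infty)\times\mathbb R^3)$. Absorbing the errors gives
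$$\|h\|_{L^2_vZ}\lesssim\mathfrak d+\sum_{i,l}\|\zeta^\circ_{il}*_{t,x}\langle h,\tilde e_l\rangle\|_Z .\tag{11}$$
With $Z=L^\infty$, Hölder's inequality proves (a).

Fix a radial $\chi\in C_c^\infty$ equal to $1$ on the unit ball and on the frequency supports of all the $\zeta^\circ_{il}$. Applied to $h^{\rm hi}=(1-\chi(D))h$, estimate (11) becomes
$$\|h^{\rm hi}\|_{L^2_vZ}\lesssim\mathfrak d .\tag{12}$$

**Step 2: low frequencies.** Let $d$ solve $(\partial_t+v\cdot\nabla_x+\nu-K_2)d=N$ with $d(0)=h_0$. Since $PN=0$,
$$(\partial_t+v\cdot\nabla_x-L)(h-P^\perp d)=\big(P^\perp K_1+[v\cdot\nabla_x,P]\big)d .$$
Therefore
$$\chi(D)(h-Wh_0)=\chi(D)P^\perp d+E_0h_0+E_1*d,\tag{13}$$
where $\hat E_0=\chi(\hat UP-\hat W)$ and $\hat E_1=\chi\hat U(P^\perp K_1+i[V,P])$.

The operators to the right of $\hat U$ map $L^2$ into every $L^2_n$. By Lemma 7 and (9), both symbols satisfy
$$\|\hat E\|\lesssim|\xi|e^{-ct|\xi|^2}+e^{-ct},\qquad\|\nabla^n_\xi\hat E\|\lesssim_n\langle t\rangle^n .$$
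We claim that, on $L^2_v$-valued functions,
$$\|E(t)\|_{L^2_x\to L^4_x}\lesssim\langle t\rangle^{-7/8},\qquad \|E(t)\|_{L^p_x\to L^4_x}\in L^8(0,\infty)\quad(2\le p<4).\tag{14}$$
The first bound follows from $\dot H^{3/4}\subset L^4$.

For the second, put $\rho=\langle t\rangle^{1+\delta}$ with $\delta>0$. The kernel of $E(t)$ is $O_n((\langle t\rangle/|x|)^n)$ for every $n$. So its part in $|x|>\rho$ decays faster than any power of $t$ in $L^1\cap L^\infty$. The remaining part $E^{\rm near}$ therefore still obeys the first bound. Tile $\mathbb R^3$ by cubes $\mathsf q$ of side $\rho$. Then
$$\|E^{\rm near}f\|_{L^4}\lesssim\langle t\rangle^{-7/8}\Big(\sum_{\mathsf q}\|f\|^4_{L^2(3\mathsf q)}\Big)^{1/4}\lesssim\langle t\rangle^{-7/8}\rho^{3(1/2-1/p)}\|f\|_{L^p}.$$
For $p<4$ and small $\delta$, the total exponent of $\langle t\rangle$ is less than $-1/8$. This proves (14).

**Step 3: proof of (c).** By density we may assume also $h_0\in L^2$. Here $[d(t)]_q\le e^{-\nu_0t/2}[h_0]_q$, so (13) and (14) control the low frequencies. Estimate (12) controls $h^{\rm hi}$. Finally, Mikhlin's theorem gives $\|(1-\chi(D))W(t)\|_{L^4\to L^4}\lesssim e^{-ct}$.

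**Step 4: proof of (b).** By Jensen's inequality,
$$\|U_0*N(t)\|^2_{L^2_{x,v}}\le\int_0^t\!\!\int\nu e^{-\nu(t-s)}\|\nu^{-1}N(s,\cdot,v)\|^2_{L^2_x}\,dv\,ds .$$
Test this against $0\le\phi\in L^2_t$. Uniformly in $v$, the integral $\int_s^\infty\nu e^{-\nu(t-s)}\phi(t)\,dt$ is bounded by a constant times the Hardy–Littlewood maximal function of $\phi$ at $s$. So $\|U_0*N\|_{L^4L^2}\lesssim n_2$.

Since $d=U_0*N+U_2*K_2(U_0*N)$, we get
$$\|d\|_{L^4L^2}\lesssim n_2,\qquad\|d\|_{\mathcal A}\lesssim n_\infty .$$
The same two bounds hold for $h^{\rm hi}$. The first follows from $h=d+U*K_1d$ and the exponential decay in Lemma 6 for $|\xi|\ge1$. The second is (12).

The inequality $\|\cdot\|_{\mathcal S}^2\le\|\cdot\|_{L^4L^2}\|\cdot\|_{\mathcal A}$ now controls $h^{\rm hi}$ and $\chi(D)P^\perp d$. Finally, (14) and the Hardy–Littlewood–Sobolev inequality in time give $\|E_1*d\|_{\mathcal S}\lesssim n_2$. ∎

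## 5. The large-amplitude initial layer

**Lemma 9.** *Let $j\in\{0,1\}$, and let $h_0$ be admissible with $[\langle v\rangle^jh_0]_\infty\le M$. On a time interval depending only on $M$, equation (4) has an admissible solution with $[\langle v\rangle^jh(t)]_\infty\le M+1$. Moreover, any solution with $\Lambda(h)\ge0$, admissible or not, is the only solution with its datum.*

*Proof.* Starting from $h^0=0$, solve
$$(\partial_t+v\cdot\nabla_x+\Lambda(h^n))h^{n+1}=\mathcal K(h^n),\qquad h^{n+1}(0)=h_0 .$$
Along characteristics this reads $\dot F^{n+1}=(1-F^{n+1})G^+(F^n)-F^{n+1}G^-(F^n)$, so it preserves admissibility (compare [17]). Since $\Lambda\ge0$, Lemma 4(a) gives the bound $M+1$ for a short time.

The difference $h^{n+1}-h^n$ solves the same linear equation with zero datum and source
$$\mathcal K(h^n)-\mathcal K(h^{n-1})-\big(\Lambda(h^n)-\Lambda(h^{n-1})\big)h^n .$$
By Lemmas 4(a) and 5, the norm $[\langle v\rangle^{-1}\cdot]_\infty$ of this source is at most $C_M[\langle v\rangle^{-1}(h^n-h^{n-1})]_\infty$. So the iteration converges. The same estimate for two solutions, with the nonnegative $\Lambda$ kept on the left, gives uniqueness by Gronwall's lemma. ∎

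**Proposition 10.** *Let $h_0^\varepsilon$ be admissible, with $[\langle v\rangle h_0^\varepsilon]_\infty\le M$ and $[h^\varepsilon_0]_4\to0$. There are times $\tau_\varepsilon\le1/\varepsilon$ and admissible solutions $h^\varepsilon$ of (4) on $[0,\tau_\varepsilon]$ such that*
$$\|h^\varepsilon\|_{\mathcal A(0,\tau_\varepsilon)}=O(1),\qquad\|h^\varepsilon\|_{\mathcal S(0,\tau_\varepsilon)}\to0,\qquad[h^\varepsilon(\tau_\varepsilon)]_\infty\to0 .$$

*Proof.* Fix $\tau$ and $M'$. Consider admissible solutions $h=h^\varepsilon$ on initial subintervals of $[0,\tau]$, with $[\langle v\rangle h(t)]_\infty\le M'$. Below, $o(1)$ refers to $\varepsilon\to0$ with $\tau$ and $M'$ fixed, while $C_M$ depends only on $M$.

First, $\Lambda\ge0$ and $[\mathcal K(h)]_4\le C_{M'}[h]_4$. By Gronwall's lemma, $\sup_t[h(t)]_4=o(1)$.

Next put $\phi(t,x)=\|h(t,x,\cdot)\|$ and
$$r=h-U_0h_0=U_0*\big(\mathcal K(h)-(\Lambda(h)-\nu)h\big).$$
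Fix a radius $\rho$. Lemmas 4(b,c) and 5, together with the Pauli bound $|h|\le m^{-1/2}$, show that for $|v|\le\rho$ the source is bounded by
$$C_{R,\rho,M'}\,\phi(t,x)+q_R(t,v).$$
Here $\sup_t\|q_R(t)\|\to0$ as $R\to\infty$, uniformly in $\varepsilon$. A change of variables gives
$$\|\phi(s,x-(t-s)v)\|_{L^2_v(B_\rho)}\le C_\rho(t-s)^{-3/4}[h(s)]_4 ,$$
which is integrable in $s$. Letting $\varepsilon\to0$ and then $R\to\infty$, we obtain
$$\sup_{t,x}\|r\|_{L^2_v(B_\rho)}=o(1)\quad\text{for every }\rho .\tag{15}$$

Each term of $\mathcal K(h)-\mathcal K(U_0h_0)$ has $r$ as one of its arguments. By (15), the Pauli bound and Lemma 4(b,c), this difference is $o(1)$ in the norm $[\langle v\rangle\,\cdot]_\infty$. Also, (15) implies $\sup_{t,x}\|\omega r\|=o(1)$. Hence
$$[\langle v\rangle\mathcal K(h)(t)]_\infty\le C_Me^{-\nu_0t}+o(1),\qquad\Lambda(h)\ge\nu\big(1-C_Me^{-\nu_0t}-o(1)\big).$$
So $\Lambda(h)\ge\nu_0/2$ after a time depending only on $M$, and $\Lambda(h)\ge0$ before it. Integrating (4) along characteristics gives
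$$[\langle v\rangle h(t)]_\infty\le M_1e^{-\nu_0t/2}+o(1),\qquad\|h\|_{\mathcal A}\le M_1+o(1),$$
where $M_1\ge M$ depends only on $M$.

Take $M'=M_1+2$. For small $\varepsilon$ the bound $M'$ improves to $M_1+1$, so Lemma 9 extends the solution to $[0,\tau]$ in steps of fixed length. Finally let $\tau=\tau_\varepsilon\to\infty$ slowly enough. ∎

## 6. Proofs of Theorem 1 and Corollary 2

We restore $\varepsilon$. Put $\hat U^\varepsilon(t,\xi)=\hat U(t/\varepsilon^2,\varepsilon\xi)$. For sources with $P\Sigma=0$, define
$$\Psi^\varepsilon\Sigma=\varepsilon^{-1}U^\varepsilon*\Sigma,\qquad\Psi^0\Sigma=W^0*\big(\Pi_0\,v\cdot\nabla_xL^{-1}\Sigma\big).$$
Then (1) reads $f=U^\varepsilon f^\varepsilon_{\rm in}+\Psi^\varepsilon N_\varepsilon(f)$. Interpolating (H) with (P) or (S) gives $\varepsilon^{1/4}[f^\varepsilon_{\rm in}]_4\to0$. So Proposition 8(c) yields
$$\|U^\varepsilon f^\varepsilon_{\rm in}-W^\varepsilon f^\varepsilon_{\rm in}\|_{\mathcal S}\to0 .\tag{16}$$

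**Step 1: the fluid equation.** Let $g=\phi\sqrt m$ with $\phi=u\cdot v+\vartheta\psi$. Expanding $\mathcal C\big((1+e^{|v|^2/2-1-s\phi})^{-1}\big)=0$ to second order in $s$ gives
$$Q(g,g)=-\tfrac12L\big((1-2\mu)\phi^2\sqrt m\big).$$
We have $v(1-2\mu)m=-\nabla_vm$. Integrating by parts,
$$\tfrac12\int v_iv_j(1-2\mu)\phi^2m=u_iu_j\int v_1^2m+\tfrac12\delta_{ij}\int\phi^2m,\qquad\tfrac12\int v\psi(1-2\mu)\phi^2m=\vartheta u\int\psi^2m .$$
Since $\Pi_0VP=0$, it follows that
$$\Pi_0\,v\cdot\nabla_xL^{-1}Q(g,g)=-\big(\mathbb P\operatorname{div}(u\otimes u)\cdot v+\operatorname{div}(u\vartheta)\psi\big)\sqrt m .$$
Thus (2) is exactly
$$g=W^0g_{\rm in}+\Psi^0Q(g,g).\tag{17}$$

**Step 2: consistency.** *If $f^\varepsilon\to g$ in $\mathcal S$ and $\varepsilon\|f^\varepsilon\|_{\mathcal A}=O(1)$, then*
$$N_\varepsilon(f^\varepsilon)\to Q(g,g)\ \text{ in }\nu L^4_tL^2_{x,v},\qquad\Psi^\varepsilon N_\varepsilon(f^\varepsilon)\to\Psi^0Q(g,g)\ \text{ in }\mathcal S .\tag{18}$$

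The quadratic term converges by (7). The cubic term is bounded pointwise in $(t,x)$ by $C\varepsilon\|f^\varepsilon\|(\|f^\varepsilon-g\|^2+\|g\|^2)$. The factor $\varepsilon\|f^\varepsilon\|$ is bounded and tends to zero locally in measure. Dominated convergence gives the first claim.

Call a source *elementary* if it is a finite sum of terms $\zeta(t,x)\phi(v)$, with $\hat\zeta\in C_c^\infty((0,T)\times(\mathbb R^3\setminus\{0\}))$, $\phi\in L^2_v$ and $P\phi=0$. For such a source, Lemma 7 gives
$$\widehat{\Psi^\varepsilon\Sigma}=\hat W^\varepsilon*i\mathsf J\hat\Sigma+O(\varepsilon e^{-ct})=\widehat{\Psi^0\Sigma}+O(\varepsilon e^{-ct}).\tag{19}$$
The second equality follows by integrating the acoustic terms by parts in time.

Choose an elementary $\Sigma$ within $\eta$ of $Q(g,g)$ in $\nu L^4L^2$. By (7), $\varepsilon^2\|\nu^{-1}N_\varepsilon(f^\varepsilon)\|_{\mathcal A}=O(1)$. So the rescaled Proposition 8(b) gives
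$$\limsup_{\varepsilon\to0}\|\Psi^\varepsilon(N_\varepsilon(f^\varepsilon)-\Sigma)\|_{\mathcal S}\lesssim\eta+\eta^{1/2}.$$
Also $\Psi^0:\nu L^4L^2\to\mathcal S$ is bounded, since its kernel has $L^2_x\to L^4_x$ norm $O(t^{-7/8})$. Together with (19), this proves (18).

**Step 3: (ii) implies (i).** By (17) and (18), $U^\varepsilon f^\varepsilon_{\rm in}=f^\varepsilon-\Psi^\varepsilon N_\varepsilon(f^\varepsilon)$ converges to $W^0g_{\rm in}$ in $\mathcal S$. Now use (16).

**Step 4: (i) implies (ii).** Under (S), put $t_\varepsilon=0$. Under (P), put $t_\varepsilon=\varepsilon^2\tau_\varepsilon$, and take on $[0,t_\varepsilon]$ the rescaled solution of Proposition 10. For $f$ defined on $(t_\varepsilon,T)$, let $\bar f$ be its extension to $(0,T)$ by this solution. We seek a fixed point on $(t_\varepsilon,T)$ of
$$\Phi(f)=U^\varepsilon f^\varepsilon_{\rm in}+\Psi^\varepsilon N_\varepsilon(\bar f).$$
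Define
$$\|f\|_X=\|f\|_{\mathcal S}+\varepsilon\|f\|_{\mathcal A},\qquad\|\Sigma\|_Y=\|\nu^{-1}\Sigma\|_{L^4L^2}+\varepsilon^2\|\nu^{-1}\Sigma\|_{\mathcal A}.$$
Proposition 8(a,b) and (7) give, uniformly in $\varepsilon$ and in the time interval,
$$\|\Psi^\varepsilon\Sigma\|_X\lesssim\|\Sigma\|_Y,\qquad\|N_\varepsilon(f)-N_\varepsilon(\tilde f)\|_Y\lesssim(\|f\|_X+\|\tilde f\|_X)\|f-\tilde f\|_X .\tag{20}$$
The second bound requires $\|f\|_X,\|\tilde f\|_X\le1$.

Let $g^\varepsilon=g\,\mathbf 1_{\{\|g(t,x)\|\le\varepsilon^{-1/2}\}}$. Then $g^\varepsilon\to g$ in $\mathcal S$ and $\varepsilon\|g^\varepsilon\|_{\mathcal A}\lesssim\varepsilon^{1/2}$. By Proposition 10, (18) applies to $\bar g^\varepsilon$. With (i), (16) and (17), we get $\|\Phi(g^\varepsilon)-g\|_{\mathcal S}\to0$.

Proposition 8(a), started at time $t_\varepsilon$, gives
$$\varepsilon\|\Phi(g^\varepsilon)\|_{\mathcal A(t_\varepsilon,T)}\lesssim\varepsilon[\Phi(g^\varepsilon)(t_\varepsilon)]_\infty+\varepsilon+\sup_{|I|\le\varepsilon^2}\|\Phi(g^\varepsilon)\|_{\mathcal S(I)} .$$
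The first term tends to zero by (S) or by Proposition 10. The last tends to zero because $\Phi(g^\varepsilon)\to g$ in $\mathcal S$. Hence
$$\|\Phi(g^\varepsilon)-g^\varepsilon\|_{X(t_\varepsilon,T)}\to0 .\tag{21}$$

Partition $(0,T)$ into consecutive intervals $I_1,\dots,I_n$ with $\|g\|_{\mathcal S(I_j)}\le\delta/2$, and intersect them with $(t_\varepsilon,T)$. For any space-time norm $Z$, put
$$\|f\|_{Z,*}=\sum_j2^{-j}\|f\|_{Z(I_j)} .$$
A source supported in $I_i$ affects only the $I_j$ with $j\ge i$. So $\|\Psi^\varepsilon\Sigma\|_{X,*}\le C\|\Sigma\|_{Y,*}$, with $C$ independent of $n$.

On the ball $\mathcal B=\{\|f-g^\varepsilon\|_{X,*}\le2^{-n}\delta\}$ we have $\|f\|_{X(I_j)}\le2\delta$ for small $\varepsilon$. By (20), $\Phi$ is $\frac12$-Lipschitz on $\mathcal B$ if $\delta$ is a small enough constant. By (21), it maps $\mathcal B$ into itself for small $\varepsilon$, and its fixed point satisfies $\|f^\varepsilon-g^\varepsilon\|_X\to0$. The extension of this fixed point proves (ii).

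On $[0,t_\varepsilon]$ we have $\Lambda\ge0$ by admissibility. Afterwards $\varepsilon\|f^\varepsilon\|_{\mathcal A}\to0$, so $\Lambda\ge\nu/2$ by Lemma 5. Lemma 9 gives uniqueness. Under (P), repeated use of Lemma 9 with $j=0$ shows that the solution stays admissible.

**Step 5: the sufficient condition for (i).** The incompressible part converges by the heat characterization of $\dot B^{-1/4}_{4,8}$. For the acoustic part,
$$\|W^\varepsilon\Pi_{\rm ac}\phi\|_{\mathcal S}\lesssim\|e^{\kappa_3t\Delta}\phi\|_{L^8\dot H^{3/4}}\lesssim\|\phi\|_{\dot H^{1/2}} .$$
Suppose that $\hat\phi$ is smooth and compactly supported away from $0$. The standard dispersive estimate is
$$\|e^{is|D|}\phi\|_{L^q}\lesssim_\phi\langle s\rangle^{-(1-2/q)},\qquad 2\le q\le\infty .\tag{22}$$
It gives $\|W^\varepsilon\Pi_{\rm ac}\phi\|_{\mathcal S}=O(\varepsilon^{1/8})$. By density, $W^\varepsilon\Pi_{\rm ac}f^\varepsilon_{\rm in}\to0$ in $\mathcal S$. This proves Theorem 1. ∎

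**Proof of Corollary 2.** Since $\dot H^{1/2}\subset L^3\subset\dot B^{-1/4}_{4,8}$, only (H) needs checking. Take $3<p<4$ and $\phi\in C_c(\mathbb R^6)$. Then
$$\varepsilon^{1-3/p}[f^\varepsilon_{\rm in}-\phi]_p\le[f^\varepsilon_{\rm in}-\phi]_3^{3/p}\big(\varepsilon[f^\varepsilon_{\rm in}-\phi]_\infty\big)^{1-3/p}.$$
So $\limsup\varepsilon^{1-3/p}[f^\varepsilon_{\rm in}]_p\lesssim[f_{\rm in}-\phi]_3^{3/p}$, which can be made arbitrarily small. ∎

**Remark (the acoustic hypothesis cannot be dropped).** Take a real $\phi=\Pi_{\rm ac}\phi\neq0$ as in (22), and $0<t_0<T$. Put
$$f^\varepsilon_{\rm in}=\varepsilon^{-1/8}e^{it_0\mathsf A(D)/\varepsilon}\phi .$$
By (22), $[f^\varepsilon_{\rm in}]_q\to0$ for all $q\in[3,\infty]$, so (H) and (S) hold. But the wave refocuses: $\|W^\varepsilon(t)f^\varepsilon_{\rm in}\|_{L^4_xL^2_v}\gtrsim\varepsilon^{-1/8}$ for $|t-t_0|\le\varepsilon$. So (i) fails for $g=0$, and by Theorem 1 so does (ii).

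## 7. Proof of Theorem 3

Let $\varsigma=1/(\ell-\frac12)\in(0,1)$. Splitting frequencies gives
$$\varepsilon[f]_\infty+\varepsilon\|f\|_{\dot H^{3/2}_xL^2_v}\lesssim\|f\|_{\dot H^{1/2}_xL^2_v}^{1-\varsigma}\big(\varepsilon^{\ell-1/2}\|f\|_{\dot H^\ell_xL^2_v}\big)^{\varsigma}.\tag{23}$$
So (S) holds. As in Corollary 2, so do (H) and (i). Step 4 of §6 applies with $t_\varepsilon=0$.

For $s\ge0$ define $\|\Sigma\|_{Y^s}=\|\nu^{-1/2}\Sigma\|_{L^2_t\dot H^s_xL^2_v}$ and
$$\|f\|^2_{X^s}=\int|\xi|^{2s}\Big(\sup_t\|\hat f\|^2+\int\frac{|\xi|^2\|\hat f\|_\nu^2}{1+\varepsilon^2|\xi|^2}\,dt+\frac1{\varepsilon^2}\int\|P^\perp\hat f\|_\nu^2\,dt\Big)d\xi .$$
Lemma 6 gives
$$\|U^\varepsilon f_0+\Psi^\varepsilon\Sigma\|_{X^s}\lesssim\|f_0\|_{\dot H^s_xL^2_v}+\|\Sigma\|_{Y^s}.\tag{24}$$
Heat estimates and the spectral gap give the same bounds for $W^\varepsilon$, $e^{tL/\varepsilon^2}P^\perp$ and $\Psi^0$.

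**Step 1: tame estimates.** Put $\|f\|_{\mathcal Z}=\|f\|_X+\|P^\perp f\|_{L^2_tL^\infty_xL^2_\nu}$. We claim that, for $f\in X^0\cap X^s$ and on any time interval,
$$\|Q(f,f)\|_{Y^s}\lesssim\|f\|_{\mathcal Z}\|f\|_{X^s},\qquad\|\varepsilon\mathcal T(f,f,f)\|_{Y^s}\lesssim\varepsilon\|f\|_{\mathcal A}\|f\|_{\mathcal Z}\|f\|_{X^s}.\tag{25}$$

Split $w=w_1+w_2$ with $w_1=\mathbf 1_{\varepsilon|D|\le1}Pw$. The Gagliardo–Nirenberg inequality and the definition of $X^0$ give
$$\|w_1\|_{L^{8/3}_tL^4_xL^2_\nu}+\varepsilon^{-1}\|w_2\|_{L^2_{t,x}L^2_\nu}+\|w\|_{L^\infty_tL^2_{x,v}}\lesssim\|w\|_{X^0}.$$
By (8), $\|\nu^{-1/2}Q(f,w)\|\lesssim\|f\|\|w\|_\nu+\|P^\perp f\|_\nu\|w\|$. So Hölder's inequality yields
$$\|Q(f,w)\|_{Y^0}\lesssim\|f\|_{\mathcal Z}\|w\|_{X^0}.$$
The same holds for $\varepsilon\mathcal T$, with one more unweighted factor estimated in $\varepsilon\|\cdot\|_{\mathcal A}$. This proves (25) for $s=0$.

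For $s>0$, use Littlewood–Paley operators, with $\Delta_j=S_{j+1}-S_j$, to telescope:
$$Q(f,f)=\sum_{j\in\mathbb Z}Q(S_{j+1}f+S_jf,\Delta_jf).$$
The $j$-th term has frequencies $|\xi|\lesssim2^j$ and $Y^0$ norm at most $C\|f\|_{\mathcal Z}\|\Delta_jf\|_{X^0}$. Since $s>0$, summation gives (25). The cubic term telescopes in the same way.

**Step 2: uniform bounds.** Choose $f^{(0)}\in C_c^\infty((0,T)\times\mathbb R^3;\ker L)$, independent of $\varepsilon$, so close to $g$ in $\mathcal S$ that $f^{(0)}\in\mathcal B$ for small $\varepsilon$. The iterates $f^{(k)}=\Phi^k(f^{(0)})$ stay in $\mathcal B$ and converge to $f^\varepsilon$ in $X$. We show by induction that, for a large constant $C_1$,
$$\|f^{(k)}\|_{X^s,*}\le M_s:=C_1\big(1+\|f^\varepsilon_{\rm in}\|_{\dot H^s_xL^2_v}\big),\qquad s\in\{0,\tfrac12,\ell\}.$$

Assume these bounds at rank $k$. By (23) and Hölder's inequality in time,
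$$\|P^\perp f^{(k)}\|_{L^2_t(L^\infty_x\cap\dot H^{3/2}_x)L^2_\nu}\lesssim_nM_{1/2}^{1-\varsigma}\big(\varepsilon^{\ell-1/2}M_\ell\big)^\varsigma\to0 .\tag{26}$$
So $\|f^{(k)}\|_{\mathcal Z(I_j)}\le3\delta$ for small $\varepsilon$, uniformly in $k$. By (24), (25) and causality,
$$\|f^{(k+1)}\|_{X^s,*}\le C\|f^\varepsilon_{\rm in}\|_{\dot H^s_xL^2_v}+C\delta M_s\le M_s ,$$
provided $\delta$ was chosen small in terms of $\ell$.

By weak compactness, $\|N_\varepsilon(f^\varepsilon)\|_{Y^s}\lesssim M_s$. Then (24) gives $\|f^\varepsilon\|_{X^s}\lesssim M_s$, and (26) holds for $f^\varepsilon$. This proves the stated regularity and the convergence of $P^\perp f^\varepsilon$.

By (18) and weak compactness, $Q(g,g)\in Y^0\cap Y^{1/2}$. So (17) gives $g\in\widetilde L^\infty H^{1/2}$ and $\nabla_xg\in L^2H^{1/2}$.

**Step 3: $N_\varepsilon(f^\varepsilon)\to Q(g,g)$ in $Y^0\cap Y^{1/2}$.** The cubic term tends to zero by (25). Let $G=\mathbf 1_{t<R}\,\chi(D/R)g$. It is bounded in $X^0\cap X^{1/2}$, uniformly in $R$ and $\varepsilon$. With $w=f^\varepsilon-g$,
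$$Q(f^\varepsilon,f^\varepsilon)=Q(f^\varepsilon-G,f^\varepsilon-G)+2Q(G,w)+Q(G,2g-G).$$
By (25) and (26), the norm of the first term is at most $C\|g-G\|_{\mathcal S}+o(1)$. The third term does not depend on $\varepsilon$.

For the second term, put $w_\rho=\chi(D/\rho)Pw$. For fixed $\rho$ we have $w_\rho\to0$ in $L^8W^{1,4}$, while $G\in L^{8/3}W^{1,4}$. So $Q(G,w_\rho)\to0$ in $Y^0\cap Y^1$. By Step 2,
$$\|w-w_\rho\|_{L^2H^{1/2}L^2_\nu}\lesssim\varepsilon+1/\rho .$$
Since $G\in L^\infty W^{1,\infty}$, the map $Q(G,\cdot)$ is bounded from this space to $Y^0\cap Y^{1/2}$. Hence $Q(G,w)\to0$.

Letting $R\to\infty$ shows that $N_\varepsilon(f^\varepsilon)$ is Cauchy in $Y^0\cap Y^{1/2}$ as $\varepsilon\to0$. Its limit is identified by (18).

**Step 4: conclusion.** By (17),
$$r^\varepsilon=\big(U^\varepsilon-W^\varepsilon-e^{tL/\varepsilon^2}P^\perp\big)f^\varepsilon_{\rm in}+W^0\Pi_0(f^\varepsilon_{\rm in}-f_{\rm in})+\Psi^\varepsilon N_\varepsilon(f^\varepsilon)-\Psi^0Q(g,g).$$
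We claim that the first two terms in the definition of $\|r^\varepsilon\|_{X^s}$ tend to zero for $s=0,\frac12$. By Step 3 and the uniform bounds (24), we may replace both sources by one fixed elementary source. We may likewise replace the data by one fixed $f_0$, with $\hat f_0$ bounded in $L^2_1$ and supported in a compact subset of $\{\xi\ne0\}$.

For these, $\|\hat r^\varepsilon\|=O(\varepsilon e^{-ct})$. This follows from (19), Lemma 7, and the identity
$$(\hat U-e^{tL})P^\perp=-i\hat U*Ve^{tL}P^\perp .$$
The bound controls the supremum term and the dissipation of $Pr^\varepsilon$. The dissipation of $P^\perp r^\varepsilon$ is $O(\varepsilon)$ by the uniform $X^s$ bound. This proves the claim.

It remains to estimate $r^\varepsilon$ in $L^2\dot H^{3/2}L^2_\nu$ at frequencies $|\xi|>1/\varepsilon$. There this norm is at most $C\varepsilon^{\ell-1/2}\|\cdot\|_{X^\ell}$, which tends to zero for $f^\varepsilon$, for the acoustic term and for the kinetic layer. The corresponding tail of $g\in L^2\dot H^{3/2}$ also tends to zero. ∎
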